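\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\LL{\mathscr L}
\newcommand\MM{\mathscr M}
\newcommand\KK{\mathscr K}
\newcommand\W{\mathscr W}
\newcommand\LLgs{\LL_{\mathrm{GS}}}
\newcommand\LLg{\LL_{\mathrm G}}
\newcommand\LLtg{{}_2\LLg}
\DeclareMathOperator\St{St}
\DeclareMathOperator\End{End}
\DeclareMathOperator\ad{ad}

\begin{document}
\title{Self-similar Lie algebras from leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We give a short, self-contained proof of Bartholdi's theorem that the
  Lie algebras of the Grigorchuk group (modulo the centre) and of the
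  Gupta-Sidki group are self-similar, nil, and of slow growth. The
  self-similar algebras arise as leading terms of the action of the
  groups on polynomial functions, and their nillity follows from one
  descent on the degree.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
One can get to know a country by surveying its roads, or by climbing a
hill. The Lie algebras of the torsion groups of Grigorchuk~\cite{Gr}
and Gupta-Sidki~\cite{GS} were carefully surveyed in~\cite{R,BG,B05},
and Bartholdi~\cite{B10} deduced that they are self-similar and nil.
This paper tries the hill: we prove his theorem starting from the
definitions of the two groups.

A \emph{self-similar} Lie algebra is, for us, an algebra $\LL$ of
derivations contained in $X\otimes\LL\rtimes\F_p\partial$, with
$X=\F_p[x]/(x^p)$; see Definition~\ref{defn:ss}. The proof
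in~\cite{B10} rests on two things: the bases and multiplication tables
computed in \cite[Theorems~3.5 and~3.8]{B05}, and a theory of bounded
and evanescent derivations, which extends the nillity proofs of
Petrogradsky~\cite{P} and Shestakov-Zelmanov~\cite{SZ}. We need neither.

In~\S\ref{ss:ssla} we attach to a derivation $g$ a single derivation
$\tau(g)$, such that $g$ is nil if $\tau(g)$ is. In the examples
of~\S\ref{ss:examples}, iterating $\tau$ shrinks the degree. This
imitates the torsion proofs in~\cite{Gr,GS}, with the gradings
of~\cite{P,B10} in place of word length.

In~\S\ref{ss:leading} we map the Lie algebra of each group onto the
corresponding self-similar algebra, without computing a commutator.
The tools are Kaloujnine's polynomial description of tree
automorphisms~\cite{K}, and the familiar passage from automorphisms of
a filtered object to derivations of the graded one, as in~\cite{A}.
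That such a map should exist for a large class of groups is
conjectured in~\cite[\S6.1]{B10}.

It remains to find the kernel. For the Gupta-Sidki group it is trivial,
by comparing the orders of finite quotients. For the Grigorchuk group
it vanishes in odd degrees, and is therefore central. Here we use a
recursion for the lower central series due to Bartholdi and
Siegenthaler~\cite{BS}, of which we include a proof. Altogether:

\begin{thm}[Bartholdi]\label{thm:main}
  \textup{(1)} Let $G$ be the Grigorchuk group. Then $\LL^{\F_2}(G)$
  modulo its centre, and $\LL^\Z(G)$ modulo its hypercentre, are the
  self-similar nil algebras $\LLtg$ and $\LLg$ of~\S\ref{ss:grla}.
  They are of maximal class up to low-degree terms and squares: there
  is a self-similar algebra $\MM\le\LLg$ of maximal class that equals
  $\LLg$ in all degrees $\ge3$, and whose restricted closure has
  codimension $1$ in $\LLtg$.

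  \textup{(2)} Let $G$ be the Gupta-Sidki group. Then $\LL^{\F_3}(G)$
  and $\LL^\Z(G)$ are both isomorphic to the self-similar algebra
  $\LLgs$ of~\S\ref{ss:gsla}. It is nil, and has Gelfand-Kirillov
  dimension $\log3/\log(1+\sqrt2)$.
\end{thm}

The introduction of~\cite{B10} says simply ``of maximal class''
in~(1). This cannot hold literally, because both quotients have
dimension $3$ in degree $1$. Our formulation is the sense that the
phrase has in \cite[\S\S4.2--4.3]{B10}.

All references to~\cite{B10} are to the text of March 2010. The journal
version, as reported in~\cite[\S1.5]{MP}, proves that the Grigorchuk
algebra is nil over $\F_2$ and not over $\F_4$. We have not compared
that proof with ours, and claim no priority for the argument of
Theorem~\ref{thm:gnil}.

\subsection{Preliminaries}
The ground field is $\F_p$. The \emph{restricted closure} ${}_p\LL$ of
a Lie algebra of operators $\LL$ is the smallest Lie algebra containing
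it and closed under $p$th powers. By Jacobson's
formula~\cite[Chapter~V]{J}, it is spanned by any spanning set of $\LL$
together with the iterated $p$th powers of its elements. We call $\LL$
\emph{nil} if every $g\in\LL$ satisfies $g^{p^n}=0$ for some $n$; then
$\ad g$ is nilpotent too. A graded Lie algebra has \emph{maximal class}
if it is generated in degree $1$ and its components have dimensions
$2,1,1,\dots$. The \emph{hypercentre} is the union of the finite terms
of the upper central series. The \emph{Gelfand-Kirillov dimension} is
$\limsup\log\beta(n)/\log n$, where $\beta(n)$ is the dimension of the
span of the commutators of length $\le n$ in a finite generating set.

Let $G$ be generated by elements of order $p$, let $(\gamma_n)$ be its
lower central series, and let $\varpi$ be the augmentation ideal of
$\F_pG$. We use these classical facts, see
\cite[Chapters~11--12]{DDMS}. The dimension subgroups are
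\[D_n=\{g\in G\mid g-1\in\varpi^n\}=\prod_{ip^j\ge n}\gamma_i^{p^j}.\]
The sum $\LL^\Z(G)=\bigoplus\gamma_n/\gamma_{n+1}$ is a Lie algebra
over $\F_p$, and $\LL^{\F_p}(G)=\bigoplus D_n/D_{n+1}$ is a restricted
Lie algebra; each is generated, as such, in degree $1$. The map
$g\mapsto g-1$ induces a homomorphism of restricted Lie algebras
$\LL^{\F_p}(G)\to\bigoplus\varpi^n/\varpi^{n+1}$. The natural map
$\LL^\Z(G)\to\LL^{\F_p}(G)$ is onto in degrees prime to $p$, by the
product formula.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Self-similar Lie algebras}\label{ss:ssla}
Put $R_n=\F_p[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$ and $R=\bigcup R_n$.
Let $\W$ be the restricted Lie algebra of all derivations
$\sum_{n\ge1}f_n\partial_n$ of $R$, with $f_n\in R_{n-1}$ and
$\partial_n=\partial/\partial x_n$. Write $\partial=\partial_1$. For
$g\in\W$, let $x^i\otimes g$ be the result of raising all indices in
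$g$ by one and multiplying by $x_1^i$. Then
\begin{gather*}
  [\partial,x^i\otimes g]=ix^{i-1}\otimes g,\qquad
  [x^i\otimes g,x^j\otimes h]=x^{i+j}\otimes[g,h],\\
  \partial^p=0,\qquad(x^i\otimes g)^p=x^{ip}\otimes g^p.
\end{gather*}
Every $g\in\W$ can be written uniquely as
\[g=\alpha\partial+\sum_{i=0}^{p-1}x^i\otimes g_i,
  \qquad\alpha\in\F_p,\quad g_i\in\W.\]
We call the $g_i$ its \emph{coordinates}, and say that $g$ is
\emph{active} if $\alpha\ne0$.

\begin{defn}\label{defn:ss}
  A subalgebra $\LL\le\W$ is \emph{self-similar} if it contains the
  coordinates of its elements, that is, if
  $\LL\le X\otimes\LL\rtimes\F_p\partial$.
\end{defn}
This inclusion is a faithful self-similarity structure in the sense
of~\cite{B10}. By the rules above it suffices to check the condition on
generators, and it passes to the restricted closure.

\subsection{Gradings}
Given a real number $\lambda>1$, grade $R$ by
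$\deg x_n=-\lambda^{n-1}$. Then $\deg\partial=1$, and for homogeneous
$g\in\W$ we have
\begin{equation}\label{eq:deg}
  \deg(x^i\otimes g)=\lambda\deg g-i.
\end{equation}

\subsection{Nillity}
For every $g\in\W$ the derivation $g^p$ kills $x_1$, so it is inactive.
Define
\[\tau(g)=\begin{cases}g_0&\text{if $g$ is inactive},\\
  (g^p)_0&\text{if $g$ is active}.\end{cases}\]

\begin{prop}\label{prop:nil}
  Let $\LL$ be a self-similar restricted algebra generated by
  homogeneous elements of degree $\ge1$. Suppose that, for some
  $r\ge1$ with $p^{r-1}<\lambda^r$ and for every $g\in\LL$, one of
  $g,\tau(g),\dots,\tau^{r-1}(g)$ is inactive. Then $\LL$ is nil.
\end{prop}
\begin{proof}
  An inactive $h$ is an $X$-linear operator on $R=X\otimes R$, and
  $h_0$ is its reduction modulo $x$. If $h_0^{p^n}=0$, then $h^{p^n}$
  is divisible by $x$, so $h^{p^{n+1}}=0$. Hence $g$ is nil whenever
  $\tau(g)$ is.

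  For $g\in\LL$, let $|g|$ be the largest degree of a homogeneous
  component of $g$, with $|0|=0$. By~\eqref{eq:deg} we have
  $|\tau(g)|\le p|g|/\lambda$ always, and $|\tau(g)|\le|g|/\lambda$ if
  $g$ is inactive. Thus $|\tau^r(g)|\le p^{r-1}\lambda^{-r}|g|$. For
  large $n$ we get $|\tau^n(g)|<1$, which means $\tau^n(g)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{ss:examples}
We now define the two algebras, by the recursions of~\cite[\S4]{B10},
and prove that they have the properties listed in
Theorem~\ref{thm:main}. The groups enter only in~\S\ref{ss:ssg}.

\subsection{The Gupta-Sidki Lie algebra}\label{ss:gsla}
Take $p=3$, and let $\LLgs$ be the Lie algebra generated by
\[a=\partial,\qquad
  t=\sum_{n\ge1}x_1^2\cdots x_{n-1}^2x_n\partial_{n+1}
   =x\otimes a+x^2\otimes t.\]
It is self-similar. For $\lambda=1+\sqrt2$, the generators are
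homogeneous of degrees $1$ and $\sqrt2$.

\begin{thm}\label{thm:gsnil}
  The algebra ${}_3\LLgs$ is nil.
\end{thm}
\begin{proof}
  If $g$ is active, the components of $g^3$ have degree $\ge3$, so
  those of $\tau(g)$ have degree $\ge3/\lambda>1=\deg\partial$. Hence
  $\tau(g)$ is inactive. Since $3<\lambda^2$,
  Proposition~\ref{prop:nil} applies with $r=2$.
\end{proof}

\begin{lem}\label{lem:gsdim}
  The ideal $\KK=[\LLgs,\LLgs]$ contains $X\otimes\KK$. For $n\ge2$,
  the image of $\LLgs$ in $\End R_n$ has dimension at least
  $2\cdot3^{n-2}+1$.
\end{lem}
\begin{proof}
  We compute
  \[c:=[a,t]=1\otimes a+2x\otimes t,\qquad u:=[a,c]=2\otimes t,\qquad
    [t,c]=x^2\otimes c.\]
  Bracketing with $c$ and $u$ shows that
  $\{g\in\LLgs\mid x^2\otimes g\in\KK\}$ is an ideal. It contains $c$,
  and hence $\KK$. Bracketing twice with $a$ then gives
  $X\otimes\KK\le\KK$.

  Call $\epsilon_n$ the dimension in question. On $R_2$, the elements
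  $a,t$ act as $\partial_1,x_1\partial_2$, and generate the Heisenberg
  algebra. So $\epsilon_2=3$, and on every $R_n$ with $n\ge2$ they are
  independent modulo $\KK$. The formulas for $a,t,c,u$ then show that,
  on $R_{n+1}$, these four elements are independent modulo
  $X\otimes\KK$. Therefore $\epsilon_{n+1}\ge4+3(\epsilon_n-2)$, and
  the bound follows.
\end{proof}

\begin{cor}\label{cor:gk}
  The Gelfand-Kirillov dimension of $\LLgs$ equals $\log3/\log\lambda$.
\end{cor}
\begin{proof}
  Let $f(d)$ be the dimension of the part of degree $\le d$. It is
  finite, and $f(n)\le\beta(n)\le f(\sqrt2\,n)$. Taking coordinates
  and using~\eqref{eq:deg}, we get $f(d)\le1+3f((d+2)/\lambda)$. In
  particular
  \[f(\sqrt2+\lambda^{n+1})\le1+3f(\sqrt2+\lambda^n),\]
  so $f(\lambda^n)=O(3^n)$. Conversely, $\LLgs$ contains
  $X^{\otimes n}\otimes c$ and $\deg c=\lambda$, so
  $f(\lambda^{n+1})\ge3^n$.
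\end{proof}

\subsection{The Grigorchuk Lie algebra}\label{ss:grla}
Take $p=\lambda=2$ and $a=\partial$. Let $b,c,d$ be the sums of the
$x_1\cdots x_n\partial_{n+1}$ over all $n\ge1$ with, respectively,
$n\not\equiv0$, $n\not\equiv2$, $n\not\equiv1\pmod3$. These four
elements have degree $1$, and
\[b=x\otimes(a+c),\qquad c=x\otimes(a+d),\qquad d=x\otimes b,\qquad
  b+c+d=0.\]
They generate a self-similar Lie algebra $\LLg$, with restricted
closure $\LLtg$.

Put $e=a+c$ and $f=a+d$, and let $\MM$ be the Lie algebra generated by
the plane $V=\{0,b,e,f\}$. Since $b=x\otimes e$,
$e=\partial+x\otimes f$ and $f=\partial+x\otimes b$, it is
self-similar, and for all $g\in\W$ we have
\begin{equation}\label{eq:V}
  [V,x\otimes g]=\F_2(1\otimes g),\qquad[V,1\otimes g]=x\otimes[V,g].
\end{equation}
Define non-zero elements $u_n$, of degree $n$, by
\[u_2=[b,e]=1\otimes e,\qquad u_{2n-1}=x\otimes u_n,\qquad
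  u_{2n}=1\otimes u_n\qquad(n\ge2).\]

\begin{prop}\label{prop:gbasis}
  We have $\MM=V\oplus\bigoplus_{n\ge2}\F_2u_n$, so $\MM$ has maximal
  class. Moreover
  \[\LLg=\F_2a\oplus\MM\oplus\F_2(1\otimes b),\qquad
    \LLtg=\F_2a\oplus{}_2\MM,\qquad
    {}_2\MM=\MM+\sum_{j\ge1}1^{\otimes j}\otimes V,\]
  and both $\LLg$ and $\LLtg$ are centreless.
\end{prop}
\begin{proof}
  We have $[V,V]=[V,e]=\F_2u_2$, so \eqref{eq:V} gives
  $[V,u_n]=\F_2u_{n+1}$ by induction on $n$. This describes $\MM$. The
  description of $\LLg$ follows from
  \begin{gather*}
    [a,u_{2n-1}]=u_{2n},\qquad[a,1\otimes\W]=0,\\
    [a,V]=1\otimes V,\qquad[V,1\otimes V]=\F_2u_3.
  \end{gather*}
  Next, $a^2=b^2=0$, $e^2=1\otimes f$ and $f^2=1\otimes b$. Also
  $u_{2^j}=1^{\otimes j}\otimes e$, while every other $u_n$ has a
  tensor factor $x$ and so has square $0$. This gives the restricted
  closures.

  The centres are graded. A non-zero homogeneous element of degree
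  $\ge2$ is a $u_n$ or lies in some $1^{\otimes j}\otimes V$, so by
  \eqref{eq:V} it does not centralize $V$. In degree $1$, only $0$ and
  $a$ commute with $a$, and $[a,b]\ne0$.
\end{proof}

\begin{thm}\label{thm:gnil}
  The algebra $\LLtg$ is nil.
\end{thm}
\begin{proof}
  The degree-$1$ component of an active $g$ is $a+s$, with
  $s=x\otimes s_1\in\{0,b,c,d\}$. The degree-$2$ component of $g^2$ is
  then $(a+s)^2=1\otimes s_1$, so the degree-$1$ component of $\tau(g)$
  is $s_1$. On these components $\tau$ therefore acts by
  \[a\mapsto0,\qquad a+b\mapsto a+c\mapsto a+d\mapsto b.\]
  So one of $g,\tau(g),\tau^2(g),\tau^3(g)$ is inactive, and
  Proposition~\ref{prop:nil} applies with $r=4$.
\end{proof}

The ground field matters here. If $\omega$ generates $\F_4^\times$, the
element $g=\partial+\sum\omega^nx_1\cdots x_n\partial_{n+1}$ of
$\LLtg\otimes\F_4$ satisfies $g^2=\omega\otimes g$, and is not nil. In
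particular the criterion of~\cite[\S2]{B10}, which does not depend on
the field, cannot be used for this algebra.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Self-similar groups}\label{ss:ssg}
Our groups act on the right on sequences $\xi=\xi_1\xi_2\dots$ over
$\F_p$, and $[g,h]=g^{-1}h^{-1}gh$. We write $a$ for the permutation
that adds $1$ to $\xi_1$, and $(g_0,\dots,g_{p-1})$ for
$i\eta\mapsto i\eta^{g_i}$. The subgroup of $G$ fixing the first $n$
letters of every sequence is $\St(n)$.

Both our groups satisfy $G\le G^{\times p}\rtimes\langle a\rangle$, and
one sees on the generators that $\St(1)$ projects onto $G$ in each
coordinate. Two consequences will be used without comment. A normal
subgroup containing $(g,1,\dots,1)$, or a cyclic shift of it, contains
$(\langle g\rangle^G)^{\times p}$; and
$[N^{\times p},\St(1)]=[N,G]^{\times p}$ for $N\trianglelefteq G$.

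\subsection{From groups to Lie algebras}\label{ss:leading}
Let $G$ be generated by a set $S$ of elements of order $p$, each
$s\in S$ acting by
\[\xi_n\mapsto\xi_n+P_{s,n}(\xi_1,\dots,\xi_{n-1})\]
for polynomials $P_{s,n}$. Give each variable $\xi_n$ a positive
integer \emph{weight} $w_n$.

\begin{lem}\label{lem:leading}
  Suppose that all monomials of $P_{s,n}$ have weight at most $w_n-1$,
  and let $\overline P_{s,n}$ be the part of weight exactly $w_n-1$.
  Then
  \[s\mapsto\overline s=\sum_{n\ge1}
    \overline P_{s,n}(x_1,\dots,x_{n-1})\,\partial_n\]
  extends to a homomorphism of restricted Lie algebras
  $\LL^{\F_p}(G)\to\W$, with graded kernel. If $N\le\St(n)$ is normal
  in $G$, the resulting action on $R_n$ factors through
  $\LL^{\F_p}(G/N)$.
\end{lem}
\begin{proof}
  The group $G$ acts, by $(gF)(\xi)=F(\xi^g)$, on the algebra of
  polynomial functions $\F_p[\xi_1,\xi_2,\dots]/(\xi_n^p-\xi_n)$.
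  Filter this algebra by weight; the associated graded algebra is $R$.
  For a monomial $F=\prod\xi_n^{i_n}$ of weight $m$, expand
  $sF=\prod(\xi_n+P_{s,n})^{i_n}$. The terms with one factor $P$ have
  weight $\le m-1$, and those with more have weight $\le m-2$. So $s-1$
  lowers weights by at least $1$, and induces $\overline s$ on $R$.

  Since $\varpi$ is spanned by products of the $s-1$, its $k$th power
  lowers weights by at least $k$. Hence
  $\bigoplus\varpi^k/\varpi^{k+1}$ acts on $R$, and with it
  $\LL^{\F_p}(G)$. The degree-$k$ component lowers weights by exactly
  $k$, so the kernel is graded. The image is generated by the
  $\overline s$, so it lies in $\W$. For the last claim, apply the same
  construction to $G/N$ acting on functions of $\xi_1,\dots,\xi_n$.
\end{proof}

\subsection{The Grigorchuk group}\label{ss:ggp}
Here $p=2$, and $G$ is generated by the involutions
\[a,\qquad b=(a,c),\qquad c=(a,d),\qquad d=(1,b),\]
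with $bcd=1$. The generator $b$ adds $\xi_1\cdots\xi_{n-1}(\xi_n+1)$ to
$\xi_{n+1}$ for all $n\not\equiv0\pmod3$, and fixes the other letters.
The same holds for $c$ with $n\not\equiv2$, and for $d$ with
$n\not\equiv1$. For the weights $w_n=2^{n-1}$, Lemma~\ref{lem:leading}
applies, and the leading terms are the derivations $a,b,c,d$
of~\S\ref{ss:grla}. We obtain graded surjections
\begin{equation}\label{eq:gsurj}
  \LL^{\F_2}(G)\to\LLtg,\qquad\LL^\Z(G)\to\LLg.
\end{equation}

To find their kernels we need upper bounds on dimensions. Let $K$ be
the normal closure of $k=[a,b]=(ab)^2=(ca,ac)$. We begin with some
well-known facts.

\begin{lem}\label{lem:K}
  We have $K=\langle k\rangle(K\times K)$ and
  $\gamma_3=[K,G]=\langle k^2\rangle(K\times K)$. Moreover
  $k^4=(g^{-1},g)$ for some $g\in K$.
\end{lem}
\begin{proof}
  From $[k,d]=(1,[ac,b])=(1,k^c)$ we get $K\times K\le[K,G]$. Modulo
  $K\times K$, the generators $a,b$ invert $k$ and $d$ centralizes it.
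  This gives the formulas for $K$ and $[K,G]$. Now $G'$ is the normal
  closure of $k$ and $[a,d]=(b,b)$. The latter commutes with $a$ and
  $d$, and its commutator with $b$ is $(k^{-1},1)$; so
  $\gamma_3=[K,G]$. Finally $(ad)^4=(b,b)^2=1$ and $b$ is central
  modulo $K$, so $g=(ac)^4=(adb)^4$ lies in $K$.
\end{proof}

Put $K_2=K$ and $K_n=\gamma_n$ for $n\ge3$, so that $K_{n+1}=[K_n,G]$.
The groups $Q_n=K_n/K_{n+1}$ are vector spaces over $\F_2$, and
commutation induces bilinear maps $Q_n\times G/G'\to Q_{n+1}$ whose
images span. For $n\ge2$, set
\[A_{2n-1}=K_n\times K_n,\qquad
  A_{2n}=\{(g,h)\in K_n\times K_n\mid gh\in K_{n+1}\}.\]

\begin{lem}[cf.~\cite{BS}]\label{lem:lcs}
  We have $K_n=A_n$ for all $n\ge4$.
\end{lem}
\begin{proof}
  Let $V$ be the subspace $\{0,b,a+c,a+d\}$ of $G/G'$, and let $(*_n)$
  be the statement $[Q_n,V]=Q_{n+1}$.

  We have $[A_{2n-1},\St(1)]=A_{2n+1}$. On
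  $A_{2n-1}/A_{2n+1}=Q_n\times Q_n$ the element $a$ swaps the factors,
  and $A_{2n}/A_{2n+1}$ is the diagonal. Hence
  \[[A_{2n-1},G]=A_{2n},\qquad A_{2n+2}\le[A_{2n},G]\le A_{2n+1}.\]
  Identify $A_{2n+1}/A_{2n+2}$ with $Q_{n+1}$ by $(g,h)\mapsto gh$. For
  $g\in K_n$, the commutators of $(g,g)$ with $b,c,d$ then become
  $[g,a+c]$, $[g,a+d]$, $[g,b]$. So
  \[(*_n)\text{ implies }[A_{2n},G]=A_{2n+1}.\]

  To start an induction, note that $Q_2$ is spanned by $k$, which
  commutes with $ab$. As $a+b$ and $V$ span $G/G'$, this proves
  $(*_2)$. Next, $k^2$ is central modulo $A_4$. Indeed
  $[k^2,a]=[k^2,b]=k^{-4}\in A_4$ by Lemma~\ref{lem:K}, and
  $[k^2,d]=[k,d]^k[k,d]\in A_4$ because $[k,d]\in A_3$. Since
  $K_3=\langle k^2\rangle A_3$, we get $K_4=A_4$.

  Now let $n\ge2$, and assume $K_{2n}=A_{2n}$ and
  $(*_2),\dots,(*_{2n-2})$. These include $(*_n)$, so
  $K_{2n+1}=A_{2n+1}$ and $K_{2n+2}=A_{2n+2}$. Thus $Q_{2n}$ consists
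  of the classes of the $(g,g)$ with $g\in K_n$. They commute with $a$,
  and $a$ and $V$ span $G/G'$, which proves $(*_{2n})$. They are also
  the classes of the $[(g,1),ac]$, which proves $(*_{2n-1})$.
\end{proof}

\begin{cor}\label{cor:dims}
  The algebra $\LL^\Z(G)$ has dimension $\le1$ in degrees
  $4,8,16,\dots$, and $\LL^{\F_2}(G)$ has dimension $\le1$ in all odd
  degrees $\ge3$.
\end{cor}
\begin{proof}
  For $n\ge2$, the maps $g\mapsto(g,g)$ and $g\mapsto(g,1)$ send $K_n$
  into $K_{2n}$ and $K_{2n-1}$. By Lemma~\ref{lem:lcs} they induce
  isomorphisms $Q_n\to Q_{2n}$ for $n\ge2$, and $Q_n\to Q_{2n-1}$ for
  $n\ge3$. As $Q_2$ is cyclic, the first claim follows.

  Let $S_n\le Q_n$ be spanned by the classes of those elements of $K_n$
  that have the form $g^2$, with $g\in K_j$ and $2j>n$. Since $2j>n$
  implies $2(2j)>2n$ and $2(2j-1)>2n-1$, our isomorphisms send $S_n$
  into $S_{2n}$ and $S_{2n-1}$. Now $Q_2$ is spanned by $k$, and $Q_3$
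  by $(k,1)$ and $k^2\in S_3$. So $Q_n/S_n$ is cyclic for all $n$. For
  odd $n\ge3$ the map $Q_n\to D_n/D_{n+1}$ is onto, and it kills $S_n$
  because $K_j^2\le D_{2j}$.
\end{proof}

\begin{thm}\label{thm:isog}
  The kernels of the maps~\eqref{eq:gsurj} are, respectively, the
  centre of $\LL^{\F_2}(G)$ and the hypercentre of $\LL^\Z(G)$.
\end{thm}
\begin{proof}
  By Proposition~\ref{prop:gbasis} both targets are centreless, so the
  kernels contain the centre and the hypercentre. Both targets also
  have dimension $3$ in degree $1$, and are non-zero in every degree.

  By Corollary~\ref{cor:dims}, and because $G$ is $3$-generated, the
  first kernel therefore vanishes in all odd degrees. Being a graded
  ideal, it commutes with the degree-$1$ component, so it is central.

  Likewise, the second kernel vanishes in degrees $4,8,16,\dots$. So
  each of its homogeneous elements is killed by all sufficiently long
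  products of operators $\ad s$ with $s$ of degree $1$, and lies in the
  hypercentre.
\end{proof}

\noindent Together with Proposition~\ref{prop:gbasis} and
Theorem~\ref{thm:gnil}, this proves Theorem~\ref{thm:main}(1).

\subsection{The Gupta-Sidki group}\label{ss:gsgp}
Here $p=3$, and $G$ is generated by $a$ and $t=(a,a^{-1},t)$, both of
order $3$. The generator $t$ fixes $\xi_1$, and adds
\[(\xi_n+1)\prod_{i<n}\bigl(1-(\xi_i+1)^2\bigr)\]
to $\xi_{n+1}$. Define the weights by $w_1=1$ and
$w_{n+1}=1+w_n+2(w_1+\dots+w_{n-1})$; these are the Pell numbers
$1,2,5,12,\dots$, which also appear in~\cite{B05}. Then
Lemma~\ref{lem:leading} applies, with
\[\overline a=\partial,\qquad\overline t=\sum_{n\ge1}
  (-1)^{n-1}x_1^2\cdots x_{n-1}^2x_n\partial_{n+1}.\]
The signs disappear if we replace $x_n$ by $\sigma_nx_n$, with
$\sigma_1=1$ and $\sigma_{n+1}=(-1)^{n-1}\sigma_n$. We obtain
homomorphisms
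\begin{equation}\label{eq:gssurj}
  \LL^\Z(G)\to\LL^{\F_3}(G)\to{}_3\LLgs,
\end{equation}
whose composition has image $\LLgs$.

The following count is known, see~\cite{FZ}; its proof runs parallel to
that of Lemma~\ref{lem:gsdim}.

\begin{lem}\label{lem:gsindex}
  For every $n\ge2$, there is a normal subgroup
  $N_n\le\St(n)\cap\gamma_{n+1}$ of $G$ with
  $\log_3|G:N_n|\le2\cdot3^{n-2}+1$.
\end{lem}
\begin{proof}
  Put $h=tt^a=(at,1,ta^{-1})$. Then $\gamma_3$ contains
  \[[h,h^a]=([at,ta^{-1}],1,1)=(tat^{-1}a^{-1},1,1),\]
  so it contains $(G')^{\times3}$. Taking commutators with $\St(1)$, we
  get $\gamma_m^{\times3}\le\gamma_{m+1}$ for all $m\ge2$. The quotient
  $\St(1)/(G')^{\times3}$ embeds in $(G/G')^{\times3}$ and is generated
  by the three conjugates of $t$, so $|G:(G')^{\times3}|\le3^4$.

  On the first two letters, $a$ and $t$ generate the Heisenberg group
  of order $27$. As $G$ is generated by two elements of order $3$, it
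  follows that $\gamma_3=\St(2)$ has index $27$, and $|G:G'|=9$. Set
  $N_2=\gamma_3$ and $N_{n+1}=N_n^{\times3}$. By induction, $N_n$ is
  normal and lies in $\St(n)\cap\gamma_{n+1}$. Finally
  \[|G:N_{n+1}|=|G:(G')^{\times3}|\cdot|G':N_n|^3,\]
  so $\delta_n=\log_3|G:N_n|$ satisfies $\delta_2=3$ and
  $\delta_{n+1}\le4+3(\delta_n-2)$.
\end{proof}

\begin{thm}\label{thm:isogs}
  Both maps in~\eqref{eq:gssurj} are isomorphisms, and
  ${}_3\LLgs=\LLgs$.
\end{thm}
\begin{proof}
  Fix $n\ge2$ and put $H=G/N_n$. Lemma~\ref{lem:leading} gives maps
  \[\LL^\Z(H)\to\LL^{\F_3}(H)\to\End R_n.\]
  Each of the two Lie algebras has at most $|H|$ elements. The image of
  the composition is that of $\LLgs$, which has at least $|H|$ elements
  by Lemmas~\ref{lem:gsdim} and~\ref{lem:gsindex}. So the first map is
  bijective and the second is injective. Since
  $N_n\le\gamma_{n+1}\le D_{n+1}$, the Lie algebras of $G$ agree with
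  those of $H$ in degrees $\le n$. As $n$ is arbitrary, the first map
  in~\eqref{eq:gssurj} is bijective and the second is injective. The
  second is onto by construction, so its image ${}_3\LLgs$ equals the
  image $\LLgs$ of the composition.
\end{proof}

\noindent Together with Theorem~\ref{thm:gsnil} and
Corollary~\ref{cor:gk}, this proves Theorem~\ref{thm:main}(2).

\end{document}
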